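\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\df}{\colon}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\oT}{\overline{\mathcal T}}
\newcommand{\oF}{\overline{\mathcal F}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\eend}{\operatorname{end}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\irr}{\operatorname{Irr}}
\newcommand{\soc}{\operatorname{soc}}
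\newcommand{\GL}{\operatorname{GL}}
\newcommand{\br}[1]{\langle #1 \rangle}

\begin{document}


\title[Generic homomorphisms and summands of components]
{Generic homomorphisms and direct summands of irreducible components of module varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gei{\ss}, Labardini-Fragoso and Schr\"oer showed that an irreducible component $Z$ of a module variety has no dense orbit exactly when $\eend_A(Z)-\hom_A(Z,Z)$ is positive. We prove that this difference is at most the number of parameters of $Z$ and at least the number of indecomposable summands of $Z$ without a dense orbit. Both bounds are optimal, and they coincide for tame algebras. We also solve an open problem stated in their paper: a generically $\tau$-reduced component over an algebra with $n$ simple modules has at most $n$ different indecomposable summands. If it has no dense orbit, it has at most $n-1$.
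\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\parskip2mm

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and main results}\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Generic values on irreducible components}
We fix an algebraically closed field $K$ and a finite-dimensional $K$-algebra $A$ with $n$ isomorphism classes of simple modules. The $d$-dimensional $A$-modules are parametrized by an affine variety $\md(A,d)$, in which the isomorphism class of $M$ is a $\GL_d(K)$-orbit $\cO_M$. We write $\irr(A,d)$ for the set of irreducible components of this variety and put $\irr(A) := \bigcup_{d \ge 0} \irr(A,d)$.

Let $\tau$ be the Auslander-Reiten translation, and set
\[
\ext_A^i(M,M') := \dim\Ext_A^i(M,M'),\qquad
E(M,M') := \dim\Hom_A(M',\tau(M)).
\]
For $Z,Z' \in \irr(A)$, the minima of these maps on $Z \times Z'$ are denoted by $\ext_A^i(Z,Z')$ and $E(Z,Z')$. Their minima on the diagonal of $Z \times Z$ are denoted by $\ext_A^i(Z)$ and $E(Z)$. All these minima are attained on dense open subsets, by upper semicontinuity \cite{GLFS24}. For $i=0$ we use the names $\hom_A(M,M')$, $\hom_A(Z,Z')$ and $\eend_A(Z)$.

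The \emph{number of parameters} $c(Z)$ of $Z \in \irr(A,d)$ is the smallest codimension of an orbit in $Z$. In other words,
\begin{equation}\label{eq:c}
c(Z) = \dim(Z) - d^2 + \eend_A(Z).
\end{equation}
By \cite{CBS02} there is a unique \emph{canonical decomposition}
\begin{equation}\label{eq:can}
Z = \overline{Z_1^{a_1} \oplus \cdots \oplus Z_t^{a_t}}
\end{equation}
into pairwise different indecomposable components $Z_i$ with multiplicities $a_i \ge 1$. We put
\[
\Sigma(Z) := t
\qquad\text{and}\qquad
m(Z) := \sum_{i\,:\, c(Z_i) > 0} a_i.
\]
Each of the conditions $c(Z)=0$ and $m(Z)=0$ means that $Z$ contains a dense orbit.

\subsection{Main results}
Gei{\ss}, Labardini-Fragoso and Schr\"oer \cite[Theorem~1.5]{GLFS24} proved that each of the differences
\[
\eend_A(Z) - \hom_A(Z,Z),\qquad
\ext_A^1(Z) - \ext_A^1(Z,Z),\qquad
E(Z) - E(Z,Z)
\]
is positive if and only if $Z$ has no dense orbit. Our first theorem replaces this dichotomy by a sharp estimate.

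\begin{Thm}\label{thm:main1}
\begin{itemize}\itemsep2mm
\item[(i)]
For every $Z \in \irr(A,d)$ we have
\[
m(Z) \;\le\; \eend_A(Z) - \hom_A(Z,Z) \;=\; E(Z) - E(Z,Z) \;\le\; c(Z).
\]
The upper bound can also be written as
\[
\dim(Z) \ge d^2 - \hom_A(Z,Z).
\]
\item[(ii)]
For all integers $1 \le m \le \delta \le c$ there are an algebra $A$ and some $Z \in \irr(A)$ with $m(Z) = m$, $\eend_A(Z) - \hom_A(Z,Z) = \delta$ and $c(Z) = c$.
\end{itemize}
\end{Thm}

The substance of (i) is the upper bound, since the rest follows quickly from \cite{GLFS24}. The results of \cite{GLFS24} give the weaker upper bound $\ext_A^1(Z)$. By Voigt's Lemma, this equals $c(Z)$ only if the scheme of $A$-modules is generically reduced along $Z$, and it can be arbitrarily large while $c(Z)=1$, see Section~\ref{ex:nonreduced}. To reach $c(Z)$ one has to show that enough self-extensions of a general module in $Z$ are unobstructed. We integrate them by means of $A$-linear differential operators on a one-parameter family of modules.

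A component $Z$ is \emph{generically $\tau$-reduced} if the general inequality $c(Z) \le E(Z)$ is an equality. These components, also called \emph{generically $\tau$-regular}, form the set $\irr^\tau(A)$.

\begin{Cor}\label{cor1:main1}
For $Z \in \irr(A,d)$ the following are equivalent:
\begin{itemize}\itemsep2mm
\item[(i)] $E(Z,Z) = 0$;
\item[(ii)] $Z \in \irr^\tau(A)$ and $\dim(Z) = d^2 - \hom_A(Z,Z)$.
\end{itemize}
\end{Cor}

For tame algebras the two bounds in Theorem~\ref{thm:main1} agree.

\begin{Cor}\label{cor2:main1}
If $A$ is tame, then every $Z \in \irr(A,d)$ satisfies
\[
\dim(Z) = d^2 - \hom_A(Z,Z)
\qquad\text{and}\qquad
E(Z,Z) = E(Z) - c(Z).
\]
\end{Cor}

For $Z \in \irr^\tau(A)$ the second formula reads $E(Z,Z)=0$. This case is due to Plamondon and Yurikusa \cite[Theorem~3.8]{PY23}, see also \cite[Corollary~1.7]{GLFS24}.

One calls $Z$ a \emph{brick component} if $\eend_A(Z)=1$. By \cite[Corollary~1.6]{GLFS24}, a brick component without a dense orbit satisfies $\hom_A(Z,Z)=0$. We obtain a statement in the opposite direction.

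\begin{Cor}\label{cor3:main1}
If $\hom_A(Z,Z) = 0$, then $\eend_A(Z) \le c(Z)$. In particular, a component with $c(Z)=1$ is a brick component if and only if $\hom_A(Z,Z)=0$.
\end{Cor}

It is asked in \cite[Section~1.2]{GLFS24} when $\ext_A^i(Z,Z) < \ext_A^i(Z)$ holds for $i \ge 2$. The next result contains a sufficient condition for $i=2$.

\begin{Cor}\label{cor4:main1}
For every $Z \in \irr(A)$ we have
\begin{align*}
\ext_A^1(Z) - \ext_A^1(Z,Z) &\ge m(Z),\\
\ext_A^2(Z) - \ext_A^2(Z,Z) &\ge \ext_A^1(Z) - \ext_A^1(Z,Z) - c(Z).
\end{align*}
Thus $\ext_A^2(Z,Z) < \ext_A^2(Z)$ whenever $\ext_A^1(Z,Z)=0$ and $c(Z) < \ext_A^1(Z)$.
\end{Cor}

Our second theorem concerns the summands of a generically $\tau$-reduced component. The question whether $\Sigma(Z) \le n$ for all $Z \in \irr^\tau(A)$ is left open in \cite[Section~2.6]{GLFS24}. We answer it, and we show that the absence of a dense orbit makes this inequality strict as well. The generic $g$-vector $g(Z) \in \Z^n$ is recalled in Section~\ref{subsec:presentations}.

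\begin{Thm}\label{thm:main2}
Let $Z \in \irr^\tau(A)$ with canonical decomposition \eqref{eq:can}.
\begin{itemize}\itemsep2mm
\item[(i)] The vectors $g(Z_1),\ldots,g(Z_t)$ are linearly independent. In particular, $\Sigma(Z) \le n$.
\item[(ii)] If $Z$ does not contain a dense orbit, then $\Sigma(Z) \le n-1$.
\end{itemize}
\end{Thm}

The bound in (ii) is attained for every $n \ge 2$, even by components none of whose indecomposable summands has a dense orbit, see Section~\ref{ex:cyclic}.

The proof also applies to Derksen and Fei's canonical decomposition of arbitrary vectors in $\Z^n$. The terminology is explained in Section~\ref{subsec:presentations}.

\begin{Thm}\label{thm:main3}
Let $\gamma_1,\ldots,\gamma_t \in \Z^n$ be pairwise different indecomposable vectors with $E(\gamma_i,\gamma_j) = 0$ for all $i \ne j$. Then they are linearly independent. If $t=n$, then all of them are rigid.
\end{Thm}

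For finite-dimensional algebras this proves the conjecture of Cerulli Irelli, Labardini-Fragoso and Schr\"oer \cite[Section~6]{CLS15} that a component cluster has at most $n$ elements. The earlier results need additional hypotheses. The bound $\Sigma(Z) \le n$ is proved in \cite[Theorem~6.1]{CLS15} for $E(Z,Z)=0$. Asai and Iyama \cite[Section~5]{AI24} obtain linear independence under their \emph{ray condition}, which can fail \cite[Example~5.9]{AI24}. Haerizadeh and Yassemi \cite{HY24} obtain it, together with the bound on $\Sigma(Z)$, under their \emph{non-decreasing condition}.

Our new step is to show that every summand which occurs in a linear relation satisfies $E(Z_i,Z_i)=0$. For this we use two known ideas, namely Asai and Iyama's comparison of semistability with canonical decompositions (Lemma~\ref{lem:AI}) and a recent observation of Mousavand and Paquette on factor modules of general cokernels (Lemma~\ref{lem:MP}). The case of $n$ summands also relies on Asai's description of chambers \cite{A21}.

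\subsection{Organization of the paper}
Section~\ref{sec:known} collects the results which we quote. The deformations needed for Theorem~\ref{thm:main1} are constructed in Section~\ref{subsec:deform}. Theorem~\ref{thm:main1}(i) and its corollaries follow in Section~\ref{subsec:bounds}. Section~\ref{subsec:criterion} gives a vanishing criterion for generic $E$-invariants, from which Theorems~\ref{thm:main2} and \ref{thm:main3} are derived in Section~\ref{subsec:independence}. Section~\ref{sec:examples} is devoted to examples. The first of them proves Theorem~\ref{thm:main1}(ii).

\subsection{Conventions}
The characteristic of $K$ is arbitrary. Modules are left modules, and they are finite-dimensional except in Section~\ref{subsec:deform}. Varieties carry their reduced structure. A \emph{general} element of an irreducible variety is one taken from a suitable dense open subset. The simple modules are $S(1),\ldots,S(n)$, and $P(i)$ is the projective cover of $S(i)$. We write $[N:S(i)]$ for Jordan-H\"older multiplicities and $[P:P(i)]$ for the multiplicity of $P(i)$ as a direct summand of a projective module $P$. For $\theta \in \R^n$ and a module $N$ let
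\[
\br{\theta,N} := \sum_{i=1}^n \theta_i\,[N:S(i)].
\]
The ring of $(d \times d)$-matrices over $R$ is $M_d(R)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Known results on components, presentations and stability}\label{sec:known}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Varieties of modules}
We view $\md(A,d)$ as the closed subset of $\Hom_K(A,M_d(K))$ formed by the $K$-algebra homomorphisms. Its Zariski tangent space $T_M$ at $M$ is therefore a subspace of $\Hom_K(A,M_d(K))$. It may be smaller than the tangent space of the scheme of modules.

\begin{Lem}\label{lem:tangent}
Let $N\df A \to M_d(K[[\eps]])$ be a $K$-algebra homomorphism, and write $N \equiv M + \eps\xi$ modulo $\eps^2$ with $M,\xi \in \Hom_K(A,M_d(K))$. Then $\xi \in T_M$.
\end{Lem}

\begin{proof}
Let $F$ be a polynomial vanishing on $\md(A,d)$. Some power of $F$ lies in the ideal generated by the equations defining algebra homomorphisms. Since $K[[\eps]]$ is reduced, $F(N)=0$. The coefficient of $\eps$ in this identity is $dF_M(\xi)$.
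\end{proof}

\begin{Thm}[{\cite[Theorems~1.1 and 1.5]{GLFS24}}]\label{thm:GLFS}
\begin{itemize}\itemsep2mm
\item[(i)] For $j \ge 0$ the map $(M,M') \mapsto \sum_{i=0}^j (-1)^{j-i}\ext_A^i(M,M')$ is upper semicontinuous on $\md(A,d) \times \md(A,d')$.
\item[(ii)] If $Z \in \irr(A)$ and $c(Z)>0$, then $\hom_A(Z,Z) < \eend_A(Z)$.
\end{itemize}
\end{Thm}

\subsection{Direct sums of components}
For $Y_1,\ldots,Y_s \in \irr(A)$, the set $Y_1 \oplus \cdots \oplus Y_s$ consists of all modules isomorphic to some $M_1 \oplus \cdots \oplus M_s$ with $M_k \in Y_k$. Repetitions among the $Y_k$ are allowed. A component is \emph{indecomposable} if its general module is indecomposable.

\begin{Thm}[{\cite[Theorem~1.2]{CBS02}, \cite[Theorem~1.3]{CLS15}}]\label{thm:sums}
Let $Z = \overline{Y_1 \oplus \cdots \oplus Y_s}$.
\begin{itemize}\itemsep2mm
\item[(i)] If $\ext_A^1(Y_k,Y_l)=0$ for all $k \ne l$, then $Z \in \irr(A)$.
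\item[(ii)] If all $Y_k$ lie in $\irr^\tau(A)$ and $E(Y_k,Y_l)=0$ for all $k \ne l$, then $Z \in \irr^\tau(A)$.
\end{itemize}
\end{Thm}

We abbreviate $\delta_i(Z) := \ext_A^i(Z) - \ext_A^i(Z,Z) \ge 0$.

\begin{Lem}\label{lem:additive}
Assume that $Z = \overline{Y_1 \oplus \cdots \oplus Y_s}$ lies in $\irr(A)$. Then
\[
c(Z) = \sum_k c(Y_k)
\qquad\text{and}\qquad
\delta_0(Z) = \sum_k \delta_0(Y_k).
\]
If $Z \in \irr^\tau(A)$, then all $Y_k$ lie in $\irr^\tau(A)$, and $E(Y_k,Y_l)=0$ for $k \ne l$.
\end{Lem}

\begin{proof}
The formula for $c(Z)$ is \cite[Lemma~2.3]{BS26}. Generic values on $Z$ and on $Z \times Z$ can be computed on direct sums of general modules from the $Y_k$. This gives
\[
\eend_A(Z) = \sum_k \eend_A(Y_k) + \sum_{k \ne l} \hom_A(Y_k,Y_l)
\]
and $\hom_A(Z,Z) = \sum_{k,l} \hom_A(Y_k,Y_l)$, and hence the formula for $\delta_0(Z)$. In the same way,
\[
E(Z) - c(Z) = \sum_k \bigl(E(Y_k) - c(Y_k)\bigr) + \sum_{k \ne l} E(Y_k,Y_l).
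\]
All terms on the right are non-negative, which proves the last claim.
\end{proof}

\subsection{Presentations and $g$-vectors}\label{subsec:presentations}
A \emph{presentation} is a homomorphism $f\df P_1 \to P_0$ of projective modules. Its \emph{$g$-vector} $g(f) \in \Z^n$ has the entries $[P_1:P(i)] - [P_0:P(i)]$. This is the sign convention of \cite{GLFS24}. With $\nu$ the Nakayama functor, put
\[
C(f) := \Coker(f)
\qquad\text{and}\qquad
\tau(f) := \Ker(\nu(f)).
\]
For a module $N$ consider the linear map
\[
f_N\df \Hom_A(P_0,N) \to \Hom_A(P_1,N),\quad q \mapsto qf.
\]
Its kernel is $\Hom_A(C(f),N)$. Since $\Hom_A(N,\nu(P))$ is naturally dual to $\Hom_A(P,N)$ for projective $P$, its cokernel is dual to $\Hom_A(N,\tau(f))$. Therefore
\begin{equation}\label{eq:weight}
\br{g(f),N} = \hom_A(N,\tau(f)) - \hom_A(C(f),N).
\end{equation}

If $f$ is a minimal projective presentation of $M$, then $\tau(f) \cong \tau(M)$, and one sets $g(M) := g(f)$. This vector takes a constant value $g(Z)$ on a dense open subset of each $Z \in \irr(A)$, see \cite[Section~2.5]{GLFS24}, and $g(Z)$ is additive on direct sums of components. All modules in $Z$ have the same composition factors, so \eqref{eq:weight} yields
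\begin{equation}\label{eq:gap}
E(Z) - E(Z,Z) = \eend_A(Z) - \hom_A(Z,Z).
\end{equation}

For a second presentation $f'\df P_1' \to P_0'$ let $E(f,f') := \hom_A(C(f'),\tau(f))$. This is the dimension of $\Coker(f_{C(f')})$, which is also the cokernel of
\begin{equation}\label{eq:E}
\begin{split}
\Hom_A(P_0,P_0') \oplus \Hom_A(P_1,P_1') &\to \Hom_A(P_1,P_0'),\\
(u,v) &\mapsto uf + f'v.
\end{split}
\end{equation}
Hence $E(f,f')$ is upper semicontinuous in $(f,f')$, and it is the dimension of the space of morphisms $f \to f'[1]$ in the homotopy category.

For $\gamma \in \Z^n$ let $H(\gamma) := \Hom_A(P_1,P_0)$, where $P_1$ and $P_0$ are the projective modules without a common non-zero summand such that the elements of $H(\gamma)$ have $g$-vector $\gamma$. The minimum of $E(f,f')$ on $H(\gamma) \times H(\gamma')$ is denoted by $E(\gamma,\gamma')$. The vector $\gamma$ is \emph{rigid} if $E(f,f)=0$ for some, and hence for general, $f \in H(\gamma)$. It is \emph{indecomposable} if a general $f \in H(\gamma)$ is an indecomposable complex.

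\begin{Thm}[{Derksen, Fei \cite[Theorem~4.4]{DF15}}]\label{thm:DF}
Let $\gamma_1,\ldots,\gamma_s$ be indecomposable vectors, not necessarily different, with $E(\gamma_k,\gamma_l)=0$ for $k \ne l$. Then a general element of $H(\gamma_1+\cdots+\gamma_s)$ is isomorphic to $f_1 \oplus \cdots \oplus f_s$ with $f_k \in H(\gamma_k)$ indecomposable. In particular, such a list of vectors is determined by its sum, up to order.
\end{Thm}

\begin{Thm}[{Plamondon \cite[Theorem~1.2 and its proof]{P13}}]\label{thm:P}
\begin{itemize}\itemsep2mm
\item[(i)] For each $\gamma \in \Z^n$ there is some $Z_\gamma \in \irr^\tau(A)$ such that, for every sufficiently small dense open $U \subseteq H(\gamma)$, the modules isomorphic to some $C(f)$ with $f \in U$ form a dense subset of $Z_\gamma$.
\item[(ii)] For $Z \in \irr^\tau(A)$ we have $Z = Z_{g(Z)}$, and a general $f \in H(g(Z))$ is a minimal projective presentation of $C(f)$.
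\end{itemize}
\end{Thm}

An account of this theorem is given in \cite[Section~5]{BS25}. It shows that for $Z,Z' \in \irr^\tau(A)$ we have
\begin{equation}\label{eq:dictionary}
E(Z,Z') = E(g(Z),g(Z')),\qquad
E(Z) = \min_{f \in H(g(Z))} E(f,f).
\end{equation}

\subsection{Semistable modules}
For $\theta \in \R^n$ define
\begin{align*}
\oT_\theta &:= \{ N \mid \br{\theta,N''} \le 0 \text{ for all factor modules $N''$ of $N$} \},\\
\oF_\theta &:= \{ N \mid \br{\theta,N'} \ge 0 \text{ for all submodules $N'$ of $N$} \}.
\end{align*}
The modules in $\cW_\theta := \oT_\theta \cap \oF_\theta$ are the \emph{$\theta$-semistable} modules of King \cite{K94}. Equivalently, they are the $N \in \oT_\theta$ with $\br{\theta,N}=0$. The category $\cW_\theta$ is closed under kernels, cokernels and extensions, so it is an abelian length category. Its simple objects are the \emph{$\theta$-stable} modules, that is, the non-zero $B \in \cW_\theta$ with $\br{\theta,B'}>0$ for all submodules $0 \ne B' \ne B$.

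\begin{Lem}\label{lem:TF}
If $E(f,f')=0$, then $C(f') \in \oT_{g(f)}$ and $\tau(f) \in \oF_{g(f')}$.
\end{Lem}

\begin{proof}
A factor module $N$ of $C(f')$ satisfies $\Hom_A(N,\tau(f))=0$, and a submodule $N$ of $\tau(f)$ satisfies $\Hom_A(C(f'),N)=0$. Now use \eqref{eq:weight}.
\end{proof}

The next lemma is essentially contained in \cite[Theorem~1.1]{AI24}. We include a direct proof.

\begin{Lem}[Asai, Iyama]\label{lem:AI}
Let $\gamma_1,\ldots,\gamma_t \in \Z^n$ with $E(\gamma_i,\gamma_j)=0$ for $i \ne j$, and let $\theta = \sum_i \lambda_i\gamma_i$ with real numbers $\lambda_i>0$. Then $\br{\gamma_i,N}=0$ for all $i$ and all $N \in \cW_\theta$.
\end{Lem}

\begin{proof}
For a general tuple $(f_1,\ldots,f_t) \in \prod_i H(\gamma_i)$ we have $E(f_i,f_j)=0$ for all $i \ne j$. Fix $i$, and let $L$ be maximal among the submodules of $N$ which are filtered by factor modules of $C(f_i)$. Then $\Hom_A(C(f_i),N/L)=0$, and $\Hom_A(L,\tau(f_j))=0$ for $j \ne i$. By \eqref{eq:weight},
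\[
\br{\gamma_i,N/L} \ge 0
\qquad\text{and}\qquad
\br{\gamma_j,L} \le 0 \text{ for } j \ne i.
\]
Since $\br{\theta,L} \ge 0$, we get $\br{\gamma_i,L} \ge 0$, and so $\br{\gamma_i,N} \ge 0$. This holds for every $i$, and $\sum_i \lambda_i\br{\gamma_i,N}=0$.
\end{proof}

\begin{Thm}[{Asai \cite[Theorem~1.4]{A21}}]\label{thm:Asai}
Assume that $\cW_{\theta'}=0$ for all $\theta'$ in a Euclidean neighbourhood of $\theta \in \R^n$. Then $\theta$ is a positive linear combination of the $g$-vectors of the indecomposable summands of a basic $2$-term silting complex.
\end{Thm}

\begin{Cor}\label{cor:Asai}
If in Theorem~\ref{thm:Asai} we have $\theta \in \Z^n$, then $\theta$ is rigid.
\end{Cor}

\begin{proof}
The $g$-vectors in question form a basis of $\Z^n$ by \cite[Theorem~5.1]{AIR14}. So the coefficients are positive integers, and there is a presentation $f\df P_1 \to P_0$ with $g(f)=\theta$ and $E(f,f)=0$. After removing contractible summands, $\Ima(f)$ lies in the radical of $P_0$. If $P(i)$ were a summand of both $P_1$ and $P_0$, then $f_{S(i)}=0$ would have non-zero kernel and cokernel. This would give a non-zero composition $C(f) \to S(i) \to \tau(f)$. Hence $f \in H(\theta)$, up to isomorphism.
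\end{proof}

\subsection{Factor modules of general cokernels}
The following is a variant of \cite[Lemma~2.2]{MP26}, which is proved there by a dimension count on an incidence variety.

\begin{Lem}[Mousavand, Paquette]\label{lem:MP}
Let $B$ be a module, and let $f \in H(\gamma)$ be such that $f_B$ has the largest rank among all $u_B$ with $u \in H(\gamma)$. If there is an epimorphism $C(f) \to B$, then $\Hom_A(B,\tau(f))=0$.
\end{Lem}

\begin{proof}
There is an epimorphism $q\df P_0 \to B$ with $qf=0$. We have to show that $f_B$ is surjective. Suppose that $w \in \Hom_A(P_1,B)$ is not in its image. As $P_1$ is projective, $w = qu$ for some $u \in H(\gamma)$. Let $q_1f,\ldots,q_rf$ be a basis of $\Ima(f_B)$. For $0 \ne \lambda \in K$ we have $q(f+\lambda u) = \lambda w$, so the image of $(f+\lambda u)_B$ contains
\[
q_1(f+\lambda u),\ \ldots,\ q_r(f+\lambda u),\ w.
\]
These $r+1$ vectors are linearly independent for $\lambda=0$, hence for all but finitely many $\lambda$. This contradicts the maximality of $r$.
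\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the main results}\label{sec:proofs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Deformations from differential operators}\label{subsec:deform}
Let $X\df A \to M_d(K[[z]])$ be a $K$-algebra homomorphism. Substituting $x$, $y$ or $0$ for $z$, we obtain homomorphisms $X_x,X_y\df A \to M_d(K[[x,y]])$ and a point $M := X_0$ of $\md(A,d)$. The next proposition concerns a matrix which intertwines $X_x$ and $X_y$ up to some order along the diagonal $x=y$. It says that the leading error term is tangent to a formal deformation of $M$.

\begin{Prop}\label{prop:deform}
Let $k \ge 0$ and $\varphi \in M_d(K[[x,y]])$, and let $\psi\df A \to M_d(K[[x,y]])$ be a $K$-linear map with
\begin{equation}\label{eq:approx}
\varphi X_x(a) - X_y(a)\varphi = (x-y)^k\,\psi(a)
\qquad\text{for all } a \in A.
\end{equation}
Let $\xi(a)$ be the constant term of $\psi(a)$. Then there is a $K$-algebra homomorphism $N\df A \to M_d(K[[\eps]])$ with $N \equiv M + \eps\xi$ modulo $\eps^2$. In particular, $\xi \in T_M$.
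\end{Prop}

\begin{proof}
\emph{Step 1: an $A$-linear differential operator.}
Put $u := x-y$, so that $K[[x,y]] = K[[y]][[u]]$. Let $V := K[[y]]^d$, regarded as an $A$-module via $X_y$. For $F \in K[[x,y]]^d$ let $[F]_j \in V$ be the coefficient of $u^j$, where $[F]_{-1}=0$. Define a $K$-linear map
\[
D\df V \to V,\quad v(y) \mapsto [\varphi\, v(x)]_{k-1}.
\]
The right hand side of \eqref{eq:approx} is divisible by $u^k$, and $X_y(a)$ does not involve $u$. Hence
\[
D(av) = [\varphi X_x(a)\,v(x)]_{k-1} = [X_y(a)\varphi\, v(x)]_{k-1} = aD(v).
\]
So $D$ is $A$-linear. It need not commute with multiplication by $y$.

\emph{Step 2: the deformation.}
We let $A$ and $D$ act on $V[[\eps]]$ coefficientwise. The operator
\[
T := y - \eps D\df V[[\eps]] \to V[[\eps]]
\]
is $A$-linear and $K[[\eps]]$-linear. We claim that
\[
K^d[[\eps]] \oplus V[[\eps]] \to V[[\eps]],\quad (v,w) \mapsto v + T(w)
\]
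is bijective. For $v = \sum_j v_j\eps^j$ and $w = \sum_j w_j\eps^j$, the coefficient of $\eps^j$ in $v+T(w)$ is $v_j + yw_j - D(w_{j-1})$, where $w_{-1}=0$. Each element of $V$ is uniquely of the form $v_j + yw_j$ with $v_j \in K^d$ and $w_j \in V$. So for a prescribed image one can solve for $(v_j,w_j)$ recursively, and the solution is unique. This proves the claim.

Thus $\Coker(T)$ is a free $K[[\eps]]$-module on the standard basis of $K^d$. The action of $A$ on $\Coker(T)$ defines a $K$-algebra homomorphism $N'\df A \to M_d(K[[\eps]])$.

\emph{Step 3: the first order term.}
Fix $a \in A$ and $v \in K^d$. Define $w,w' \in V$ by
\[
X_y(a)v = M(a)v + yw
\qquad\text{and}\qquad
D(w) = D(w)|_{y=0} + yw'.
\]
Modulo $\Ima(T)$ we have
\[
yw \equiv \eps D(w) \equiv \eps D(w)|_{y=0} + \eps^2 D(w').
\]
Therefore $N'(a)v \equiv M(a)v + \eps D(w)|_{y=0}$ modulo $\eps^2$.

Setting $y=0$ turns $u$ into $x$. So $D(w)|_{y=0}$ is the coefficient of $x^{k-1}$ in $\varphi(x,0)w(x)$. This is the coefficient of $x^k$ in
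\[
\varphi(x,0)\bigl(X_x(a) - M(a)\bigr)v,
\]
and by \eqref{eq:approx} the last expression equals
\[
\bigl(x^k\psi(a)(x,0) + M(a)\varphi(x,0) - \varphi(x,0)M(a)\bigr)v.
\]
Let $b \in M_d(K)$ be the coefficient of $x^k$ in $\varphi(x,0)$. We have shown that
\[
N'(a) \equiv M(a) + \eps\bigl(\xi(a) + M(a)b - bM(a)\bigr) \pmod{\eps^2}.
\]
Hence $N(a) := (1+\eps b)N'(a)(1+\eps b)^{-1}$ has the required form. The last assertion follows from Lemma~\ref{lem:tangent}.
\end{proof}

\subsection{Bounds for $\eend_A(Z) - \hom_A(Z,Z)$}\label{subsec:bounds}

\begin{Prop}\label{prop:dim}
For $Z \in \irr(A,d)$ we have $\dim(Z) \ge d^2 - \hom_A(Z,Z)$.
\end{Prop}

\begin{proof}
Put $r := d^2 - \hom_A(Z,Z)$. Let $Z^\circ$ be the set of smooth points of the variety $\md(A,d)$ which lie in $Z$. Since $Z$ is an irreducible component, $Z^\circ$ is dense and open in $Z$, and $\dim T_M = \dim(Z)$ for $M \in Z^\circ$. So it suffices to find $r$ linearly independent tangent vectors at one point of $Z^\circ$.

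Choose $M',M'' \in Z^\circ$ with $\hom_A(M',M'') = \hom_A(Z,Z)$. Two different points of an irreducible variety lie on an irreducible curve \cite[Section~6]{M70}. By normalizing such a curve, or by taking a constant map if $M'=M''$, we get a smooth irreducible affine curve $\Gamma$ and a morphism
\[
\Gamma \to Z,\quad s \mapsto M_s
\]
whose image contains $M'$ and $M''$. This morphism is given by a $K$-algebra homomorphism $A \to M_d(K[\Gamma])$.

Let $R$ be the local ring of the smooth surface $\Gamma \times \Gamma$ at the generic point of the diagonal $\Delta$. It is a discrete valuation ring, say with uniformizer $\pi$. The two projections $\Gamma \times \Gamma \to \Gamma$ yield $K$-algebra homomorphisms $X',X''\df A \to M_d(R)$. Consider the map of free $R$-modules of finite rank
\[
\partial\df M_d(R) \to \Hom_K(A,M_d(R)),\quad
\partial(\varphi)(a) := \varphi X'(a) - X''(a)\varphi.
\]
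Its matrix has entries in $K[\Gamma \times \Gamma]$. The value of this matrix at $(s,s')$ has kernel $\Hom_A(M_s,M_{s'})$. So its rank is at most $r$ at every point, and equal to $r$ at some point. Hence $\partial$ has rank $r$.

By the elementary divisor theorem there are $\varphi_1,\ldots,\varphi_r \in M_d(R)$, integers $k_1,\ldots,k_r \ge 0$, and a part $\psi_1,\ldots,\psi_r$ of an $R$-basis of $\Hom_K(A,M_d(R))$ such that
\begin{equation}\label{eq:smith}
\partial(\varphi_i) = \pi^{k_i}\psi_i \qquad\text{for } 1 \le i \le r.
\end{equation}
Each of the following holds for all but finitely many $s \in \Gamma$:
\begin{itemize}\itemsep1mm
\item[(a)] $M_s \in Z^\circ$;
\item[(b)] $\pi$ is a local equation for $\Delta$ at $(s,s)$;
\item[(c)] all $\varphi_i$ and $\psi_i$ are regular at $(s,s)$, and $\psi_1(s,s),\ldots,\psi_r(s,s)$ are linearly independent over $K$.
\end{itemize}
For (a) we use that $M' \in Z^\circ$. For (b), the other components of the divisor of $\pi$ meet $\Delta$ in a finite set. For (c), some $(r \times r)$-minor of the coordinate matrix of $\psi_1,\ldots,\psi_r$ is a unit in $R$.

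Fix such a point $s$ and a local parameter $z$ at $s$. Expanding our family in $z$ gives $X\df A \to M_d(K[[z]])$ with $X_0 = M_s$. The completed local ring of $\Gamma \times \Gamma$ at $(s,s)$ is $K[[x,y]]$, where $x$ and $y$ are the two pullbacks of $z$. Over this ring $X'$ and $X''$ become $X_x$ and $X_y$, and by (b) we have $\pi = e\cdot(x-y)$ for a unit $e$. Thus \eqref{eq:smith} is an identity of the form \eqref{eq:approx}, with $\psi = e^{k_i}\psi_i$. Proposition~\ref{prop:deform} shows that $\psi_i(s,s) \in T_{M_s}$ for all $i$. By (a) and (c) we get $\dim(Z) = \dim T_{M_s} \ge r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}(i)]
The equality is \eqref{eq:gap}. By \eqref{eq:c} we have
\begin{equation}\label{eq:defect}
c(Z) - \delta_0(Z) = \dim(Z) - d^2 + \hom_A(Z,Z),
\end{equation}
and this is non-negative by Proposition~\ref{prop:dim}. Finally, Lemma~\ref{lem:additive} and Theorem~\ref{thm:GLFS}(ii), applied to \eqref{eq:can}, give $\delta_0(Z) = \sum_i a_i\delta_0(Z_i) \ge m(Z)$.
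\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1:main1}]
By \eqref{eq:gap},
\[
E(Z,Z) = \bigl(E(Z) - c(Z)\bigr) + \bigl(c(Z) - \delta_0(Z)\bigr).
\]
Both brackets are non-negative, so $E(Z,Z)=0$ if and only if both vanish. Now use \eqref{eq:defect}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2:main1}]
An indecomposable component of a tame algebra has at most one parameter, see \cite[Section~3.5]{GLFS24}. So $c(Z) = m(Z)$ by Lemma~\ref{lem:additive}, and Theorem~\ref{thm:main1}(i) forces $\delta_0(Z) = c(Z)$. The two formulas are now \eqref{eq:defect} and \eqref{eq:gap}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor3:main1}]
The first claim is a special case of the upper bound. If $c(Z)=1$, then $m(Z)=1$, and so $\hom_A(Z,Z) = \eend_A(Z)-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor4:main1}]
For general $M \in Z$ we compare the point $(M,M)$ with a general point of $Z \times Z$. Theorem~\ref{thm:GLFS}(i) for $j=1$ and $j=2$ gives
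\[
\delta_1(Z) \ge \delta_0(Z)
\qquad\text{and}\qquad
\delta_2(Z) \ge \delta_1(Z) - \delta_0(Z).
\]
It remains to insert $m(Z) \le \delta_0(Z) \le c(Z)$.
\end{proof}

\subsection{A vanishing criterion for $E(\gamma,\gamma)$}\label{subsec:criterion}

\begin{Prop}\label{prop:criterion}
Let $\gamma \in \Z^n$ and $\theta \in \R^n$. Assume the following:
\begin{itemize}\itemsep2mm
\item[(a)] $\br{\gamma,N}=0$ for all $N \in \cW_\theta$;
\item[(b)] there is a dense open subset $U \subseteq H(\gamma)$ such that $C(f) \in \oT_\theta$ and $\tau(f) \in \oF_\theta$ for all $f \in U$.
\end{itemize}
Then $E(\gamma,\gamma)=0$.
\end{Prop}

\begin{proof}
Fix $f' \in U$, and let $M := C(f')$. We first attach to $M$ a finite set of stable modules. Let $L$ and $L'$ be submodules of $M$ with $\br{\theta,M/L} = \br{\theta,M/L'} = 0$. The exact sequence
\[
0 \to M/(L \cap L') \to M/L \oplus M/L' \to M/(L+L') \to 0
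\]
gives $\br{\theta,M/(L \cap L')} + \br{\theta,M/(L+L')} = 0$. Both terms are non-positive since $M \in \oT_\theta$, so both vanish. Hence there is a smallest submodule $L_0$ of $M$ with $\br{\theta,M/L_0}=0$. The module $\overline{M} := M/L_0$ lies in $\cW_\theta$, and every $\theta$-semistable factor module of $M$ is a factor module of $\overline{M}$. Let $B_1,\ldots,B_l$ be the composition factors of $\overline{M}$ in $\cW_\theta$.

For each $j$, the elements $f \in H(\gamma)$ for which $f_{B_j}$ has maximal rank form a dense open subset. We choose $f \in U$ in the intersection of these $l$ subsets, and we claim that $E(f,f')=0$.

Suppose that there is a non-zero homomorphism $M \to \tau(f)$. By (b), its image $N$ lies in $\oT_\theta \cap \oF_\theta = \cW_\theta$. So $N$ is a factor module of $\overline{M}$. Let $B$ be a simple subobject of $N$ in $\cW_\theta$. Then $B \cong B_j$ for some $j$, and
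\begin{equation}\label{eq:nonzero}
\Hom_A(B,\tau(f)) \ne 0.
\end{equation}
By (a) we have $\br{\gamma,B}=0$. So \eqref{eq:weight} and \eqref{eq:nonzero} provide a non-zero homomorphism $C(f) \to B$. Its image $B'$ satisfies $\br{\theta,B'} \le 0$, because $C(f) \in \oT_\theta$. As $B$ is $\theta$-stable, $B'=B$. Now Lemma~\ref{lem:MP} contradicts \eqref{eq:nonzero}.
\end{proof}

\subsection{Linear independence of the summands}\label{subsec:independence}

\begin{Prop}\label{prop:relation}
Let $\gamma_1,\ldots,\gamma_t \in \Z^n$ with $E(\gamma_i,\gamma_j)=0$ for all $i \ne j$.
\begin{itemize}\itemsep2mm
\item[(i)] Let $I$ and $J$ be disjoint subsets of $\{1,\ldots,t\}$, and assume that
\begin{equation}\label{eq:relation}
\sum_{i \in I} b_i\gamma_i = \sum_{j \in J} b_j\gamma_j
\end{equation}
with positive integers $b_k$. Then $E(\gamma_k,\gamma_k)=0$ for all $k \in I \cup J$.
\item[(ii)] If $\gamma_1,\ldots,\gamma_t$ is a basis of $\R^n$, then $\sum_i a_i\gamma_i$ is rigid for all positive integers $a_1,\ldots,a_t$.
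\end{itemize}
\end{Prop}

\begin{proof}
(i): By symmetry we may assume $k \in I$. Let $\theta$ be the vector \eqref{eq:relation}. We check the hypotheses of Proposition~\ref{prop:criterion} for $\gamma_k$ and $\theta$, using one side of \eqref{eq:relation} for each of them.

Hypothesis (a) is Lemma~\ref{lem:AI} for the family $(\gamma_i)_{i \in I}$. For (b), choose $f_i \in H(\gamma_i)$ for $1 \le i \le t$ with $E(f_i,f_j)=0$ for all $i \ne j$. The set
\[
U := \{ f \in H(\gamma_k) \mid E(f,f_j) = E(f_j,f) = 0 \text{ for all } j \in J \}
\]
is open, and it contains $f_k$ because $k \notin J$. For $f \in U$ and $j \in J$, Lemma~\ref{lem:TF} gives $C(f) \in \oT_{\gamma_j}$ and $\tau(f) \in \oF_{\gamma_j}$. Since $\theta = \sum_{j \in J} b_j\gamma_j$, it follows that $C(f) \in \oT_\theta$ and $\tau(f) \in \oF_\theta$.

(ii): The cone $\sum_i \R_{>0}\gamma_i$ is open in $\R^n$. Let $\theta$ be in this cone and $N \in \cW_\theta$. By Lemma~\ref{lem:AI}, the dimension vector of $N$ is orthogonal to a basis of $\R^n$, so $N=0$. Now Corollary~\ref{cor:Asai} applies.
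\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Put $\gamma_i := g(Z_i)$. By Lemma~\ref{lem:additive} and \eqref{eq:dictionary}, all $Z_i$ lie in $\irr^\tau(A)$, and $E(\gamma_i,\gamma_j) = E(Z_i,Z_j) = 0$ for $i \ne j$.

(i): Suppose that the integer vectors $\gamma_i$ are linearly dependent. Then there is a relation \eqref{eq:relation} with $I \cup J \ne \varnothing$. Proposition~\ref{prop:relation}(i) and \eqref{eq:dictionary} show that $E(Z_k,Z_k)=0$ for all $k \in I \cup J$. By Theorem~\ref{thm:sums}(ii), both
\[
Z' := \overline{\bigoplus_{i \in I} Z_i^{b_i}}
\qquad\text{and}\qquad
Z'' := \overline{\bigoplus_{j \in J} Z_j^{b_j}}
\]
lie in $\irr^\tau(A)$. (An empty sum stands for $\md(A,0)$.) We have $g(Z') = g(Z'')$, and so $Z'=Z''$ by Theorem~\ref{thm:P}(ii). This contradicts the uniqueness of the canonical decomposition.

(ii): Assume that $t=n$. By (i) and Proposition~\ref{prop:relation}(ii), the vector $g(Z) = \sum_i a_i\gamma_i$ is rigid. Now \eqref{eq:dictionary} gives $c(Z) = E(Z) = 0$, so $Z$ contains a dense orbit.
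\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
Suppose that there is a relation \eqref{eq:relation} with $I \cup J \ne \varnothing$. By Proposition~\ref{prop:relation}(i), each of its sides, with $\gamma_k$ repeated $b_k$ times, is a list as in Theorem~\ref{thm:DF}. The two lists are different and have the same sum, which is impossible.

If $t=n$, then Proposition~\ref{prop:relation}(ii) shows that $E(f,f)=0$ for general $f \in H(\gamma_1+\cdots+\gamma_n)$. By Theorem~\ref{thm:DF}, such an $f$ has a direct summand $f_i \in H(\gamma_i)$ for each $i$, and then $E(f_i,f_i)=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}\label{sec:examples}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{}\label{ex:triples}
We prove Theorem~\ref{thm:main1}(ii). Let $p \ge 1$, $s \ge 0$ and $R := K[x]/(x^p)$. Consider the triangular matrix algebra
\[
A_{p,s} := \begin{pmatrix} R & R^2 \oplus (R/xR)^s \\ 0 & R \end{pmatrix}.
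\]
The case $s=0$ is Pfeifer's example from \cite[Section~4.3]{GLFS24}. A module over $A = A_{p,s}$ consists of two $R$-modules $V_1,V_2$ and $R$-linear maps $b_1,b_2,e_1,\ldots,e_s\df V_2 \to V_1$ with $xe_j=0$.

The modules with $V_1 \cong V_2 \cong R$ and $b_1$ invertible form an open subset of $\md(A,2p)$. It is the union of the orbits of the modules $M(\lambda,\mu)$ given by
\[
V_1=V_2=R,\qquad b_1 = 1,\qquad b_2 = \lambda \in R,\qquad e_j = \mu_j \in \soc(R).
\]
So it is irreducible, and its closure $Z_{p,s}$ is an irreducible component. The homomorphisms $M(\lambda,\mu) \to M(\lambda',\mu')$ correspond to the elements $u \in R$ with
\[
u(\lambda-\lambda') = 0
\qquad\text{and}\qquad
u(\mu_j-\mu_j') = 0 \text{ for all } j.
\]
Thus the modules $M(\lambda,\mu)$ are pairwise non-isomorphic, they have the local endomorphism ring $R$, and there are no non-zero homomorphisms if $\lambda-\lambda'$ is a unit. For $Z = Z_{p,s}$ we get
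\[
m(Z) = 1,\qquad \delta_0(Z) = p,\qquad c(Z) = p+s.
\]

Given $1 \le m \le \delta \le c$, take $p := \delta-m+1$ and $s := c-\delta$, and form the product of $A_{p,s}$ with $m-1$ copies of the Kronecker algebra $A_{1,0}$. Let $Z$ be the closure of the direct sum of $Z_{p,s}$ and of the components $Z_{1,0}$ of the other $m-1$ factors. By Theorem~\ref{thm:sums}(i) and Lemma~\ref{lem:additive}, this is a component with $m(Z)=m$, $\delta_0(Z)=\delta$ and $c(Z)=c$.

\subsection{}\label{ex:nonreduced}
Let $\Lambda := A_{1,0}$, and let $B_\lambda := M(\lambda)$ for $\lambda \in K$ be the $2$-dimensional $\Lambda$-modules from Section~\ref{ex:triples}. For $r \ge 1$ put
\[
A := \Lambda \otimes_K K[x_1,\ldots,x_r]/(x_1,\ldots,x_r)^2.
\]
The $A$-modules with dimension vector $(1,1)$ are annihilated by all $x_i$. They form a component $Z$ with $c(Z) = \eend_A(Z) = 1$ and $\hom_A(Z,Z)=0$. The K\"unneth formula gives
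\[
\Ext_A^1(B_\lambda,B_\mu) \cong \Ext_\Lambda^1(B_\lambda,B_\mu) \oplus \Hom_\Lambda(B_\lambda,B_\mu)^r.
\]
Hence $\ext_A^1(Z) = r+1$ and $\ext_A^1(Z,Z)=0$. So the upper bound in Theorem~\ref{thm:main1} has no analogue for $\ext_A^1(Z) - \ext_A^1(Z,Z)$. Corollary~\ref{cor4:main1} shows that $\ext_A^2(Z) - \ext_A^2(Z,Z) \ge r$.

\subsection{}
Proposition~\ref{prop:dim} does not extend from components to arbitrary irreducible closed $\GL_d(K)$-stable subsets. Let $Y \subseteq \md(\Lambda,4)$ be the closure of the union of the orbits of the modules $B_\lambda \oplus B_\lambda$. These orbits have dimension $12$, so $\dim(Y) = 13 < 4^2$. However, there are no non-zero homomorphisms between two general modules in $Y$.

\subsection{}\label{ex:cyclic}
Let $n \ge 2$, and let $Q$ be the quiver with vertex set $\Z/n\Z$ and arrows $a_i\df i \to i+1$ and $b_i\df i+1 \to i$. Let $A = KQ/I$, where $I$ is generated by all paths of length $n$ and all paths containing both an $a$-arrow and a $b$-arrow. We identify $\Hom_A(P(j),P(k))$ with the span of the non-zero paths from $k$ to $j$. Then $\End_A(P(j)) = K$ for all $j$. For $1 \le j \le n-1$, the space $\Hom_A(P(j),P(0))$ has a basis consisting of an $a$-path $\alpha_j$ and a $b$-path $\beta_j$. Let $\gamma_j$ be the $g$-vector of its elements.

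Let $1 \le j,k \le n-1$, and let $f = \alpha_j + \lambda\beta_j$ and $f' = \alpha_k + \mu\beta_k$ with $\lambda,\mu \ne 0$. The image of the map \eqref{eq:E} is spanned by $f$ together with
\[
\alpha_j \text{ if } k<j,\qquad
\beta_j \text{ if } k>j,\qquad
f' \text{ if } k=j.
\]
Hence $E(\gamma_j,\gamma_k)=0$ for all $j$ and $k$, while $E(f,f)=1$. Moreover, $f$ is a minimal projective presentation of a module with simple top. By Theorem~\ref{thm:P} and \eqref{eq:dictionary}, the components $Z_j := Z_{\gamma_j} \in \irr^\tau(A)$ are indecomposable with $g(Z_j) = \gamma_j$ and $c(Z_j) = 1$. Theorem~\ref{thm:sums}(ii) now shows that
\[
Z := \overline{Z_1 \oplus \cdots \oplus Z_{n-1}}
\]
lies in $\irr^\tau(A)$, and we have $\Sigma(Z) = m(Z) = n-1$. So Theorem~\ref{thm:main2}(ii) is sharp.

\end{document}
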